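\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\cC{\mathcal C}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cN{\mathcal N}
\def\K{\mathbb K}
\def\bE{\mathbb E}
\def\bG{\mathbb G}
\def\bS{\mathbb S}
\def\bP{\mathbb P}
\def\gg{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PG}{PG}

\begin{document}

\title[Curves with more than one Galois point]{Curves with more than one Galois point of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic curves, Galois points, automorphism groups, monodromy groups, growth of groups}
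\subjclass[2020]{14H37, 14H50, 14H30, 20F69}

\begin{abstract}
Let $\cC$ be an irreducible plane curve of genus at least two in characteristic zero, with two Galois points. Each point may be outer, simple or singular, and nothing is assumed about the two Galois groups. We prove that the automorphism group of the function field of $\cC$ has an abelian normal subgroup of absolutely bounded index, and that $\cC$ arises from a curve of bounded degree by substituting power, Chebyshev or Latt\`es maps for the coordinates. If both Galois groups are large, all automorphisms come from affine maps of a semi-abelian surface. As an application, a plane curve of large degree and any genus has at most three Galois points altogether, and this is sharp. The structure theorem holds for any fixed number of Galois projections. Its proof combines the planar separator theorem with Gromov's theorem on polynomial growth.
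\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\K$ is an algebraically closed field of characteristic zero, $\cX$ is a non-singular irreducible projective curve over $\K$ of genus $\gg(\cX)$, and $\cC\subset\PG(2,\K)$ is a plane model of $\cX$ of degree $d\ge 2$. A point $Q$ of the plane is a \emph{Galois point} for $\cC$ when the projection $\cX\to\bP^1$ from $Q$ is a Galois covering. Its Galois group is then a subgroup of $\Aut(\cX)$ of order $d-m$, where $m$ is the multiplicity of $\cC$ at $Q$. The point is \emph{outer}, \emph{simple} or \emph{singular} according as $m=0$, $m=1$ or $m>1$. Here the term Galois point always covers all three kinds.

The notion goes back to Yoshihara, and the Galois points of non-singular plane curves were counted in \cite{my,yo}. For singular curves there are two basic problems: to describe the curves with more than one Galois point together with the groups generated, and to bound the number of Galois points. Korchm\'aros, Lia and Timpanella \cite{klt} determined, in every characteristic, the group generated by two simple Galois points when each Galois group fixes its own point. Their hypotheses produce a doubly transitive action, which is absent in general. Fukasawa and Speziali \cite{fs} studied pairs of outer Galois points. For singular Galois points there is an existence criterion due to Higashine \cite{hi}. As to the second problem, Fukasawa \cite{f2} proved that there are at most three outer Galois points if the genus is positive and $d$ is prime to $6$. In \cite{f1} he asked for the number of simple and singular Galois points taken together, and gave a bound which is quadratic in $d$.

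The groups $G_1,G_2$ at two distinct Galois points have the following properties, with $k=2$.
\begin{itemize}
\item[(I)] The quotient curves $\cX/G_1,\ldots,\cX/G_k$ are rational.
\item[(II)] $G_1\cap\cdots\cap G_k=\{1\}$.
\end{itemize}
Conversely, if two finite groups satisfy (I) and (II), generators $x,y$ of their fixed fields define a plane model with Galois points $(0:1:0)$ and $(1:0:0)$; see \cite[Proposition 1]{f3}. So, once all multiplicities are allowed, (I) and (II) are all the information there is. For $\gg(\cX)\le 1$ the finite subgroups of $\Aut(\cX)$ are classically known. For $\gg(\cX)\ge2$ the group $\Aut(\cX)$ is finite, and the two projections have a common composite; see also \cite{p2}.

By Riemann's existence theorem every finite group occurs at a single Galois point. We show that a second Galois point changes this completely. The starting point is that, for a finite group $G$ containing $G_1,\dots,G_k$, the Schreier graphs of $G$ on the cosets of the $G_i$ are planar by (I). Together with (II), this forces $G$ to have polynomial growth with constants depending only on $k$. Gromov's theorem gives a nilpotent subgroup of bounded index, and the Hurwitz genus formula then improves it to an abelian one. The outcome is our main theorem, an analogue of Jordan's theorem on finite linear groups.

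To state it, let $\bE$ be the multiplicative group $\bG_m$ or an elliptic curve. Let $\mu$ be a group of automorphisms of the algebraic group $\bE$, non-trivial in the elliptic case, and let $T$ be a finite $\mu$-invariant subgroup of $\bE$. The map $\bE/\mu\to(\bE/T)/\mu$ is a rational function, which we call \emph{of isogeny type}. Up to coordinate changes in source and target, these functions are the powers $z^m$, the Chebyshev polynomials, and the Latt\`es maps attached to isogenies of elliptic curves.

\begin{theorem}\label{th1}
For every $k$ there is a constant $c(k)$ with the following property. Let $G$ be a finite subgroup of $\Aut(\cX)$ containing subgroups $G_1,\ldots,G_k$ which satisfy {\rm(I)} and {\rm(II)}. Then $G$ has an abelian normal subgroup $A$ such that
\begin{itemize}
\item[(i)] $[G:A]\le c(k)$, and $A$ is generated by $2k$ elements;
\item[(ii)] each map $\cX/G_i\to\cX/AG_i$ is of isogeny type.
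\end{itemize}
\end{theorem}

For plane curves more can be said. An \emph{affine map} of semi-abelian varieties is a homomorphism followed by a translation.

\begin{theorem}\label{th2}
There is an absolute constant $c$ with the following property. Assume that $\gg(\cX)\ge2$ and that $(0:1:0)$ and $(1:0:0)$ are Galois points for $\cC$, with groups $G_1$ and $G_2$.
\begin{itemize}
\item[(i)] $\Aut(\cX)$ has an abelian normal subgroup of index at most $c$ generated by four elements. Furthermore, $\cC$ is a component of a curve
$$F(\theta_1(x),\theta_2(y))=0,$$
where $\theta_1,\theta_2$ are of isogeny type and $F$ is an irreducible polynomial of degree at most $c$ in each variable.
\item[(ii)] If $|G_1|>c$ and $|G_2|>c$, then $\cX$ is birational to a curve on a semi-abelian surface, and $\Aut(\cX)$ is induced by affine maps of this surface. The translations form a subgroup of index at most $96$, the group $\Aut(\cX)$ is solvable, and $G_1,G_2$ are metabelian. In {\rm(i)}, one can take $F$ of degree at most $36$ in each variable.
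\end{itemize}
\end{theorem}

In particular, only finitely many non-abelian simple groups are involved in the Galois groups of plane curves with two Galois points. Conversely, every curve in (ii) gives rise to an infinite family of curves with two Galois points; see Section \ref{examples}. The surface in (ii) also leads to the solution of the counting problem in large degree.

\begin{theorem}\label{th3}
There is an absolute constant $d_0$ such that every irreducible plane curve over $\K$ of degree $d>d_0$ has at most three Galois points, outer, simple and singular ones being counted together. The bound is attained for every $d>d_0$.
\end{theorem}

Some condition on $d$ is needed, as a non-singular quartic may have four simple Galois points \cite{my}. Theorem \ref{th1}, applied to the stabilizers of $k$ roots, also gives the following result.

\begin{corollary}
Let $f\in\K(z)$ be non-constant. If the splitting field of $f(z)-t$ over $\K(t)$ is generated by $k$ of the roots, then $f=\varphi\circ\theta$ with $\theta$ of isogeny type and $\deg\varphi\le c(k)$.
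\end{corollary}

\begin{rem}
Theorem \ref{th1}(i) remains true in characteristic $p>0$ when $G$ is tame, that is, when all point stabilizers have order prime to $p$. Indeed, the covering $\cX\to\cX/G$ then has a description by branch cycles \cite[Exp.~XIII]{sga}, so $G$ also acts on a complex curve with the same genera for all quotients. For non-tame $G$ the statement is false, as the groups of Lie type in \cite{klt} show. We do not treat that case.
\end{rem}

\begin{rem}
The proofs do not use the classification of finite simple groups. They give no numerical values for $c(k)$, $c$ and $d_0$.
\end{rem}

By the Lefschetz principle we assume from now on that $\K=\mathbb C$.

\section{Background from function field theory and some preliminary results}
For the Hurwitz genus formula, the Hurwitz bound $|\Aut(\cX)|\le84(\gg(\cX)-1)$, Castelnuovo's inequality and the following result, see \cite{hkt}.

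\begin{result}\label{small}
A finite automorphism group of $\bP^1$ of order greater than $60$ is cyclic or dihedral, and in a suitable coordinate it consists of maps $z\mapsto\zeta z^{\pm1}$. Every automorphism of an elliptic curve is affine. The automorphisms of $\bG_m$, or of an elliptic curve, as an algebraic group form a cyclic group of order at most $6$.
\end{result}

Let $f$ be a rational function of degree $n$. Its monodromy group $\Mon(f)$ is transitive on $n$ points and is generated by the branch cycles $\sigma_1,\ldots,\sigma_r$. Write $\ind(\sigma)$ for $n$ minus the number of cycles of $\sigma$, and $|\sigma|$ for the order of $\sigma$. The Hurwitz genus formula reads
\begin{equation}\label{rh}
\sum_{\nu=1}^r\ind(\sigma_\nu)=2n-2.
\end{equation}
Call $f$ \emph{elementary} if its Galois closure has genus at most one. Such functions are described in \cite{p1}, but we only need the following standard consequence of the genus formula.

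\begin{result}\label{sign}
Let $\Sigma=\sum_\nu(1-1/|\sigma_\nu|)$. Then $\Sigma\le2$ if $f$ is elementary, and $\Sigma\ge 2+\frac1{42}$ otherwise. If $f$ is elementary and some branch cycle has order $e>6$, then the orders of the non-trivial branch cycles are $(e,e)$ or $(2,2,e)$.
\end{result}

A \emph{factor} of $f$ is a rational function $h$ such that $f=\varphi\circ h\circ\psi$. If $H$ is a point stabilizer in $\Mon(f)$, the factors correspond to chains $H\le H'\le H''\le\Mon(f)$, and $\Mon(h)$ is the group induced by $H''$ on the cosets of $H'$.

The first of the next two lemmas is due to Guralnick and Thompson \cite{gt}.

\begin{lemma}\label{85}
If $f$ is not elementary, some non-trivial element of $\Mon(f)$ fixes more than $n/85$ points.
\end{lemma}
\begin{proof}
The number of cycles of $\sigma$ is the average number of fixed points of its powers. If the claim fails, it follows that $\ind(\sigma)\ge\frac{84}{85}\,n\,(1-1/|\sigma|)$ for every $\sigma$. By Result \ref{sign}, the left side of \eqref{rh} is then at least $2n$.
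\end{proof}

\begin{lemma}\label{compose}
Let $f=\theta\circ\psi$ have degree $n$, with $\theta$ elementary of degree $m$. Then either $f$ is elementary, or some non-trivial element of $\Mon(f)$ moves fewer than $24n/m$ points.
\end{lemma}
\begin{proof}
Let $e_\nu$ be the order of the image of $\sigma_\nu$ in $\Mon(\theta)$. Suppose first that $|\sigma_\nu|=e_\nu$ whenever $e_\nu\le6$. If all $e_\nu\le6$, then $f$ and $\theta$ have the same sum $\Sigma$. Otherwise, by Result \ref{sign}, $f$ has two branch points, or three of which two have branch cycles of order $2$. In all cases $\Sigma\le2$, and $f$ is elementary.

Now suppose that $e_\nu\le 6$ and $\tau=\sigma_\nu^{e_\nu}\ne1$. The cycles of $\sigma_\nu$ correspond to the points $P$ of a fiber of $f$. Their lengths are the products of ramification indices $e_\theta(\psi(P))\,e_\psi(P)$, and the first factor divides $e_\nu$. Thus $\tau$ is trivial on the cycles with $e_\psi(P)=1$. The number of points moved by $\tau$ is therefore at most
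$$6\sum_{e_\psi(P)>1}e_\psi(P)\le12\sum_P(e_\psi(P)-1)\le12(2\deg\psi-2)<24n/m.\qedhere$$
\end{proof}

We use the generalized Jacobian in the following form; see \cite[Chapter V]{se}. Homology is taken with integer coefficients.

\begin{result}\label{jac}
For a non-singular irreducible curve $U$, not necessarily complete, there are a semi-abelian variety $J(U)$ and a morphism $U\to J(U)$ through which every morphism from $U$ to a semi-abelian variety factors by a unique affine map. This morphism induces an isomorphism on $H_1$, and pulling back invariant $1$-forms to $U$ is injective.
\end{result}

The last result of this section is the bound of Beukers and Smyth \cite{bs} for torsion points on a curve in $\bG_m^2$, applied to a curve of bidegree $(1,1)$.

\begin{result}\label{torsion}
An automorphism of $\bP^1$ which does not preserve $\{0,\infty\}$ takes at most $22$ roots of unity to roots of unity.
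\end{result}

\section{Background from group theory and graph theory}
A group is \emph{of type $(s,j)$} if it has a nilpotent normal subgroup of class at most $s$ and index at most $j$. This property passes to subgroups and quotients, and hence from $\Mon(f)$ to the monodromy group of each factor of $f$. For a subset $S$ of a group, $S^R$ is the set of products of $R$ elements of $S$.

\begin{result}[Gromov \cite{gr}]\label{gromov}
For all $a,D>0$ there are $s,j$ with the following property. If a group has a generating set $S=S^{-1}$, containing $1$, such that $|S^R|\le aR^D$ for all $R\ge1$, then it is of type $(s,j)$.
\end{result}

This uniform version, also given by Gromov, follows from the usual one by compactness. A sequence of groups with the given growth bound has a subsequence converging, as marked groups, to a group $\Gamma$ of polynomial growth. Then $\Gamma$ is virtually nilpotent, hence finitely presented, and so almost all terms of the subsequence are quotients of $\Gamma$.

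\begin{result}[Lipton and Tarjan {\cite[Theorem 2]{lt}}]\label{separator}
There is an absolute constant $\kappa\ge1$ such that, for every $L\ge1$, every planar graph with $n$ vertices has a set of at most $\kappa n/\sqrt L$ vertices whose removal leaves only components with at most $L$ vertices.
\end{result}

The following lemma is an instance of the classical commutator argument for minimal degrees.

\begin{lemma}\label{mindeg}
In a transitive permutation group of degree $n$ and type $(s,j)$, every non-trivial element moves at least $n/(2^sj)$ points.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the nilpotent normal subgroup, and let $\sigma\ne1$ move $u$ points. If $\sigma$ does not centralize $\Gamma$, replace it by a non-trivial commutator $[\sigma,\gamma]$ with $\gamma\in\Gamma$. This at most doubles the number of moved points. After $l$ such steps the element lies in the $l$-th term of the lower central series of $\Gamma$. So at most $s$ steps give an element $\tau\ne1$ which centralizes $\Gamma$ and moves at most $2^su$ points. It has at most $j$ conjugates, and by transitivity every point is moved by one of them. Thus $n\le 2^sju$.
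\end{proof}

\section{Growth of automorphism groups with rational quotients}
In this section $G,G_1,\ldots,G_k$ are as in Theorem \ref{th1}, and $n_i=[G:G_i]$. By (I), $\cX/G$ is a sphere. Let $t_1,\ldots,t_r$ be the branch points of $\cX\to\cX/G$. Choose simple loops from a base point $t_0$, meeting only at $t_0$, such that the $\nu$-th loop bounds a disc containing $t_\nu$ and no other branch point. They determine generators $\sigma_1,\ldots,\sigma_r$ of $G$. The fiber over $t_0$ of the rational function
$$f_i:\cX/G_i\to\cX/G$$
is the set of cosets $G_ig$, and the $\nu$-th branch cycle of $f_i$ is $G_ig\mapsto G_ig\sigma_\nu$.

\begin{lemma}\label{branch}
$r<4k$.
\end{lemma}
\begin{proof}
Let $u_i(\sigma)$ be the proportion of cosets of $G_i$ moved by $\sigma$. If $\sigma\ne1$, then by (II) for every $g\in G$ at least one of the cosets $G_ig$ is moved by $\sigma$. Hence $\sum_iu_i(\sigma)\ge1$. The index of a permutation is at least half the number of points it moves, so \eqref{rh} gives $\sum_\nu u_i(\sigma_\nu)<4$. Now sum over $i$.
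\end{proof}

That small genus or gonality prevents expansion is an idea known from the work of Zograf \cite{zo} and of Ellenberg, Hall and Kowalski \cite{ehk}. Condition (II) allows us to turn it into a bound for the growth of $G$ itself, valid at every scale.

\begin{theorem}\label{growth}
Let $S=\{1,\sigma_1^{\pm1},\ldots,\sigma_r^{\pm1}\}$. Then
$$|S^R|\le 2\,\bigl(2\kappa k(R+1)\bigr)^{2k}\qquad\text{for all }R\ge1.$$
Consequently $G$ is of type $(s,j)$, with $s$ and $j$ depending only on $k$.
\end{theorem}
\begin{proof}
Consider the graph on the cosets of $G_i$ in which $G_ig$ is joined to $G_ig\sigma_\nu$ for every $\nu$. It is the preimage under $f_i$ of the union of the chosen loops. It is therefore embedded in the sphere $\cX/G_i$, and so it is planar. Apply Result \ref{separator} with $\sqrt L=2\kappa k(R+1)$, and let $Z_i$ be the set of removed vertices. Then
$$\frac{|Z_i|}{n_i}\le\frac1{2k(R+1)}.$$

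For each $w\in S^R$ fix an expression $w=s_1\cdots s_R$ with factors in $S$. Say that $g\in G$ is \emph{good for $w$} if
$$G_i\,g\,s_1\cdots s_l\notin Z_i\qquad\text{for all }1\le i\le k,\ 0\le l\le R.$$
For fixed $w,i,l$, this condition fails for a proportion $|Z_i|/n_i$ of the elements $g$. So at least half of the elements of $G$ are good for a given $w$. By double counting, some $g$ is good for at least half of the elements of $S^R$.

Fix this $g$. If it is good for $w$, then $G_igw$ lies in the same component as $G_ig$ after $Z_i$ is removed. This leaves at most $L^k$ possibilities for $(G_1gw,\ldots,G_kgw)$, and this tuple determines $w$ by (II). Hence $|S^R|\le2L^k$. The last claim follows from Result \ref{gromov}.
\end{proof}

\section{Rational functions with almost nilpotent monodromy group}
\begin{theorem}\label{nilp}
Let $f$ be a rational function such that $\Mon(f)$ is of type $(s,j)$. Then $f=\varphi\circ\theta$, where $\theta$ is elementary and $\deg\varphi$ is bounded in terms of $s$ and $j$.
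\end{theorem}
\begin{proof}
Write $f=\varphi\circ\theta$ with $\theta$ elementary of the largest possible degree, and put $m_0=24\cdot2^sj$.

We first show that every elementary factor of $\varphi$ has degree at most $m_0$. Suppose that $\varphi=\varphi'\circ\theta'\circ\psi$ with $\theta'$ elementary of larger degree. Then $\theta'\circ\psi\circ\theta$ is a factor of $f$, so its monodromy group is of type $(s,j)$. By Lemmas \ref{compose} and \ref{mindeg} it is elementary. This contradicts the choice of $\theta$.

Next, let $h$ be a factor of $\varphi$ with $\Mon(h)=V\rtimes U$, where $V$ is abelian and regular and the point stabilizer $U$ has order at most $j$. We prove by induction on $|U|$ that
\begin{equation}\label{layer}
\deg h\le m_0\,85^{\,j(|U|-1)}.
\end{equation}
This is clear if $h$ is elementary. Otherwise Lemma \ref{85} gives $u\in U$, $u\ne1$, with $[V:C_V(u)]<85$. The subgroup $[V,u]\cong V/C_V(u)$ has order less than $85$, so its $U$-conjugates generate a subgroup $W$ of order at most $85^j$. The factor corresponding to $WU\le VU$ has monodromy group $(V/W)\rtimes U'$. Here $U'$ is a proper quotient of $U$, since $u$ acts trivially on $V/W$. Now \eqref{layer} follows by induction.

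Finally, let $H$ be a point stabilizer in $\Mon(\varphi)$, and let $\Gamma$ be a normal subgroup of index at most $j$ with upper central series $1=Z_0\le\cdots\le Z_s=\Gamma$. Let $h_l$ be the factor corresponding to $HZ_{l-1}\le HZ_l$. The image $V$ of $Z_l$ in $\Mon(h_l)$ is a transitive normal subgroup. As $Z_{l-1}$ has trivial image, the image of $\Gamma\cap HZ_l$ centralizes $V$. In particular $V$ is abelian, hence regular and equal to its own centralizer. So $V$ is the image of $\Gamma\cap HZ_l$ and has index at most $j$. Thus \eqref{layer} applies to each $h_l$, and
$$\deg\varphi=[\Mon(\varphi):H\Gamma]\prod_{l=1}^s\deg h_l\le j\,\bigl(m_0\,85^{\,j^2}\bigr)^s.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{proof1}
Each $\Mon(f_i)$ is a quotient of $G$. By Theorems \ref{growth} and \ref{nilp}, there are subgroups $M_i\ge G_i$, of index in $G$ bounded in terms of $k$, such that $\cX/G_i\to\cX/M_i$ is elementary. Let $N_i$ be the largest normal subgroup of $M_i$ contained in $G_i$. Then $\cX/N_i$ has genus at most one.

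If $\cX/N_i$ is rational and $|M_i/N_i|\le60$, replace both $M_i$ and $N_i$ by $G_i$. This multiplies the index of $M_i$ by at most $60$. By Result \ref{small}, the curve $\cX/N_i$ is now the completion of $\bG_m$ or an elliptic curve, and $M_i/N_i$ acts on it faithfully by affine maps. Let $M_i^+$ consist of the elements of $M_i$ acting as translations. Then $[M_i:M_i^+]\le6$, and $M_i^+/N_i$ is abelian and generated by two elements.

Let $A$ be the largest normal subgroup of $G$ contained in $\bigcap_iM_i^+$. Its index is bounded in terms of $k$. By (II), $\bigcap_iN_i$ is trivial, so $A$ embeds in $\prod_iM_i^+/N_i$. This proves (i).

Put $G_i^+=G_i\cap M_i^+$ and $A_i=A\cap G_i$. The curve $\cX/G_i^+$ is the quotient of $\cX/N_i$ by a finite group of translations. So it is the completion of a group $\bE_i$ which is again $\bG_m$ or an elliptic curve. The group $A$ acts on $\bE_i$ by translations, with kernel $A_i$. The group $\mu_i=G_i/G_i^+$ acts faithfully by affine maps and contains no non-trivial translation. It is therefore cyclic of order at most $6$ and fixes a point of $\bE_i$, which we take as the origin. As $A$ is normal in $G$, its image in $\bE_i$ is $\mu_i$-invariant. The map $\cX/G_i\to\cX/AG_i$ is thus the completion of $\bE_i/\mu_i\to(\bE_i/A)/\mu_i$. This proves (ii). \qed

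\section{Auxiliary results for the proofs of Theorems \ref{th2} and \ref{th3}}
We keep the notation of Section \ref{proof1}. The quotient map $\cX\to\cX/G_i$ is the composite $\pi_i\circ\alpha_i$ of $\alpha_i:\cX\to\cX/G_i^+$ and a map $\pi_i$ of degree at most $6$. Let $\cX^\circ$ be the set of points of $\cX$ with trivial stabilizer in $G$.

\begin{proposition}\label{surface}
There are absolute constants $c_1,c_2$ with the following property. Assume that $\gg(\cX)\ge2$, that $2\le k\le4$, and that the groups $G_i$ have orders greater than $c_1$ and pairwise trivial intersections. Then there are a semi-abelian surface $\bS$ and a morphism $\alpha:\cX^\circ\to\bS$, birational onto its image and surjective on $H_1$, such that
\begin{itemize}
\item[(i)] $G$ acts faithfully on $\bS$ by affine maps, and $\alpha$ is equivariant;
\item[(ii)] $\alpha_i=\beta_i\circ\alpha$ for a $G_i$-equivariant affine map $\beta_i:\bS\to\bE_i$;
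\item[(iii)] for $i\ne l$, the map $(\beta_i,\beta_l):\bS\to\bE_i\times\bE_l$ is, up to a translation, an isogeny of degree at most $c_2$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $m_i=[A:A_i]$. For $l\ne i$ we have $m_i\ge|A_l|\ge|G_l|/c(k)$, so all $m_i$ are large if $c_1$ is. If $\bE_i=\bG_m$, then $A$ acts non-trivially on its completion and fixes $0$ and $\infty$, so these points lie over branch points of $\cX\to\cX/G$. Hence $\alpha_i$ maps $\cX^\circ$ into $\bE_i$ in every case. It induces a map
$$\bar\alpha_i:\cY=\cX^\circ/A\longrightarrow\bE_i/A.$$
Write $a_i:\Lambda\to\Lambda_i$ for the induced map $H_1(\cY)\to H_1(\bE_i/A)$, and put $N=\ker a_1\cap\ker a_2$. The group $G/A$ acts on $\Lambda$.

\emph{The constant $c_2$.} By Lemma \ref{branch}, $\cY$ is an unramified Galois covering, of degree at most $c(k)$, of a sphere with fewer than $4k$ punctures. There are finitely many such coverings up to homeomorphism. The map $\bar\alpha_i$ is the quotient by a subgroup of $G/A$, followed by filling in all punctures or all but two. So, up to isomorphism, there are finitely many possibilities for the $G/A$-module $\Lambda$ together with the maps $a_i$. Consequently there is an absolute constant $c_2$ such that each of the indices
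$$[\Lambda_i:a_i(gN)]\quad(g\in G/A),\qquad[\Lambda_i\oplus\Lambda_l:(a_i,a_l)(\Lambda)]$$
is either infinite or at most $c_2$. Choose $c_1$ so that $m_i>c_2$ for all $i$.

\emph{An invariant space of differentials.} The abelian covering $\cX^\circ\to\cY$ gives a surjection $\Lambda\to A$. Its kernel $\Delta$ is the image of $H_1(\cX^\circ)$, and so it is $G/A$-invariant. Similarly, $\bE_i\to\bE_i/A$ gives a surjection $\Lambda_i\to A/A_i$, whose kernel $\Delta_i=H_1(\bE_i)$ has index $m_i$. These surjections are compatible with $a_i$, because $\alpha_i$ is $A$-equivariant. Since $A_i\cap A_l$ is trivial,
\begin{equation}\label{kernel}
\Delta=a_i^{-1}(\Delta_i)\cap a_l^{-1}(\Delta_l)\qquad(i\ne l).
\end{equation}
In particular $N\subset\Delta$. Hence $gN\subset\Delta$ and $a_i(gN)\subset\Delta_i$ for all $g$ and $i$. As $m_i>c_2$, the index of $a_i(gN)$ in $\Lambda_i$ must be infinite.

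Let $\cN$ be the identity component of the kernel of the homomorphism $J(\cY)\to\bE_1/A\times\bE_2/A$ given by $\bar\alpha_1,\bar\alpha_2$. Then $H_1(\cN)=N$. The homomorphism $J(\cY)\to\bE_i/A$ given by $\bar\alpha_i\circ g$ is either trivial or surjective on $\cN$. If it were surjective, $a_i(gN)$ would have finite index. So it is trivial on $\cN$. Let $\omega_i$ be the pull-back under $\alpha_i$ of a non-zero invariant $1$-form of $\bE_i$. The forms $g^*\omega_i$ come from invariant forms on $J(\cY)$, and the Lie algebra of $\cN$ is the common kernel of $\omega_1$ and $\omega_2$. Therefore
\begin{equation}\label{forms}
g^*\omega_i\in\mathbb C\omega_1+\mathbb C\omega_2\qquad\text{for all }g\in G,\ 1\le i\le k.
\end{equation}

\emph{The surface.} Let $\bS$ be the quotient of $J(\cX^\circ)$ by the identity component of the kernel of the homomorphism $J(\cX^\circ)\to\bE_1\times\bE_2$. The resulting map $\alpha:\cX^\circ\to\bS$ is surjective on $H_1$, since we divided by a connected subgroup. The Lie algebra of that subgroup is the common kernel of $\omega_1$ and $\omega_2$. So, by \eqref{forms}, the affine action of $G$ on $J(\cX^\circ)$ descends to $\bS$, and every $\alpha_i$ factors through an affine map $\beta_i:\bS\to\bE_i$. This map is $G_i$-equivariant by the uniqueness in Result \ref{jac}.

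For $i\ne l$ the map $(\alpha_i,\alpha_l)$ is birational onto its image, as $G_i\cap G_l$ is trivial. Hence so is $\alpha$, and $G$ acts faithfully on $\bS$. The image of $(\beta_i,\beta_l)$ is a translate of a subgroup and contains a curve of genus at least two, so it is all of $\bE_i\times\bE_l$. Since $\dim\bS\le2$ by construction, $\bS$ is a surface and $(\beta_i,\beta_l)$ is an isogeny up to a translation. Its degree is the index of $(a_i,a_l)(\Delta)$ in $\Delta_i\oplus\Delta_l$. By \eqref{kernel},
$$(a_i,a_l)(\Delta)=(a_i,a_l)(\Lambda)\cap(\Delta_i\oplus\Delta_l).$$
Thus $(a_i,a_l)(\Lambda)$ has finite index in $\Lambda_i\oplus\Lambda_l$, and the degree does not exceed this index, which is at most $c_2$.
\end{proof}

\begin{lemma}\label{96}
Let $\bS$ be isogenous to $\bE_1\times\bE_2$. Every finite group $W$ of automorphisms of the algebraic group $\bS$ is solvable of order at most $96$.
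\end{lemma}
\begin{proof}
The endomorphism algebra $F_i$ of $\bE_i$ is $\mathbb Q$ or an imaginary quadratic field. If $\bE_1$ and $\bE_2$ are not isogenous, then $W$ embeds in $F_1^*\times F_2^*$ and is abelian of order at most $36$. Otherwise $W$ embeds in $\mathrm{GL}(2,F_1)$. If $\zeta$ is the ratio of the eigenvalues of $w\in W$, then $2+\zeta+\zeta^{-1}=\operatorname{tr}(w)^2/\det(w)$ is a real element of $F_1$, and so it is rational. Hence $\zeta$ has order $1,2,3,4$ or $6$. The image of $W$ in $\mathrm{PGL}(2,\mathbb C)$ is therefore $\mathbf S_4$ or has order at most $12$. As $W$ contains at most $6$ scalars, only the case of $\mathbf S_4$ needs attention. There some $w$ has $\zeta$ of order $4$, and $\operatorname{tr}(w)$ is an integer of $F_1$ of absolute value $\sqrt2$. This excludes $F_1=\mathbb Q(\sqrt{-3})$, so there are at most $4$ scalars.
\end{proof}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}
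\subsection{Proof of Theorem \ref{th2}}
Apply Theorem \ref{th1} with $G=\Aut(\cX)$ and $k=2$. Let $\theta_i$ be the map $\cX/G_i\to\cX/AG_i$. Then $\theta_1(x)$ and $\theta_2(y)$ are functions on $\cX/A$ of degrees $[AG_i:A]\le c(2)$. They satisfy an irreducible equation $F=0$ of degree at most $c(2)$ in each variable. This proves (i).

For (ii), take $c\ge c_1$ and apply Proposition \ref{surface}. Let $T$ be the normal subgroup of $G$ acting on $\bS$ by translations. By Lemma \ref{96}, $G/T$ is solvable of order at most $96$. The group $G_i/(G_i\cap T)$ acts faithfully on the Lie algebra of $\bS$ and preserves the line tangent to the fibers of $\beta_i$. Being finite, it is diagonalizable. Its two eigenvalue characters come from automorphisms of one-dimensional semi-abelian varieties, so it is abelian of order at most $36$. In particular $G_i$ is metabelian.

Through $\beta_i$, the group $T$ acts on $\bE_i$ as a $\mu_i$-invariant group of translations, and $\alpha_i$ is $T$-equivariant. So $\cX/G_i\to\cX/TG_i$ is of isogeny type. The argument for (i), with $T$ in place of $A$, now gives $F$ of degree at most $36$ in each variable. \qed

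\subsection{Three Galois points}
We turn to Theorem \ref{th3}. Let $Q_1,Q_2,\ldots$ be distinct Galois points with groups $G_1,G_2,\ldots$. For $i\ne l$, the group $G_i\cap G_l$ is trivial, and B\'ezout's theorem applied to the line $Q_iQ_l$ gives $|G_i|+|G_l|\ge d$. So all the groups, with at most one exception, have order at least $d/2$.

Given three of the points, we choose generators $x_i$ of the fixed fields of their groups as follows. If $Q_1,Q_2,Q_3$ are collinear, then in suitable coordinates we take $X/Z$, $Y/Z$, $-(X+Y)/Z$. Otherwise the points are the vertices of a coordinate triangle, and we take $Y/Z$, $Z/X$, $X/Y$. Accordingly,
\begin{equation}\label{relation}
x_1+x_2+x_3=0\qquad\text{or}\qquad x_1x_2x_3=1.
\end{equation}
In the first case the value $x_1=\infty$ corresponds to the line through the three points. In the second case the values $0,\infty$ of $x_1$ correspond to the two lines joining $Q_1$ to the other points. From \eqref{relation} we get:
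\begin{itemize}
\item[$(*)$] the fiber of $x_1$ corresponding to the line $Q_1Q_2$ is contained in the union of two $G_2$-orbits and two $G_3$-orbits.
\end{itemize}

\subsection{The case $\gg(\cX)\ge2$}
Suppose that there are four Galois points, and let $G=\Aut(\cX)$. Two of the groups have order at least $d/2$, so $|G|\ge d^2/4$. Castelnuovo's inequality gives $\gg(\cX)<|G_i|\,d$ for each $i$. By the Hurwitz bound, $|G_i|>d/336$ for each $i$. So Proposition \ref{surface} applies with $k=4$ when $d$ is large. The map $\xi_i=\pi_i\circ\beta_i$ extends the projection from $Q_i$ to a morphism from $\bS$ to the pencil of lines through $Q_i$.

Take three of the points, say $Q_1,Q_2,Q_3$, and regard $\xi_i$ as a function with $\xi_i\circ\alpha=x_i$. We claim that \eqref{relation} holds for $\xi_1,\xi_2,\xi_3$ on the whole of $\bS$. Let $\Phi=\xi_1+\xi_2+\xi_3$ or $\Phi=\xi_1\xi_2\xi_3-1$, as appropriate. On a general fiber of $\xi_1$, each of $\xi_2,\xi_3$ has degree at most $36c_2$ by Proposition \ref{surface}(iii). If $\Phi\ne0$, it therefore has at most $72c_2$ zeros on this fiber. But $\Phi$ vanishes at the $|G_1|$ points where the fiber meets $\alpha(\cX^\circ)$. For large $d$ this proves the claim.

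On the universal covering $\mathbb C^2$ of $\bS$ we have $\xi_i=\phi_i\circ\ell_i$, where $\ell_i$ is a linear form and $\phi_i$ is a non-constant periodic meromorphic function. The $\ell_i$ are pairwise independent by Proposition \ref{surface}(iii), so they can be scaled to satisfy $\ell_1+\ell_2+\ell_3=0$.

If the points are collinear, then $\phi_1(u)+\phi_2(v)+\phi_3(-u-v)=0$ identically. Differentiating gives $\phi_1'(u)=\phi_2'(v)$. Hence $\phi_1$ is a polynomial of degree one, which is not periodic. So no three of the four points are collinear.

Thus $\phi_1(u)\phi_2(v)\phi_3(-u-v)=1$. Logarithmic differentiation shows that $\phi_1'/\phi_1$ is constant, so $\phi_1$ is an exponential and its image is $\mathbb C^*$. This means that the lines through $Q_1$ omitted by $\xi_1$ are exactly $Q_1Q_2$ and $Q_1Q_3$. The same argument for $Q_1,Q_2,Q_4$ shows that they are exactly $Q_1Q_2$ and $Q_1Q_4$. Hence $Q_1,Q_3,Q_4$ are collinear, a contradiction.

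\subsection{The case $\gg(\cX)=1$}
Suppose that there are three Galois points, with $|G_1|\ge d/2$. Let $T_i$ be the translation subgroup of $G_i$, of index at most $6$. For $l=2,3$, a $T_1$-orbit meets a $T_l$-orbit in at most one point. So $(*)$ gives $|T_1|\le24$, whence $d\le288$.

\subsection{The case $\gg(\cX)=0$}
Let $d>960$. When $|G_i|>60$, let $T_i$ be the largest cyclic subgroup of $G_i$. It has index at most $2$, it fixes two points, and its other orbits are regular.

Suppose that there are at least three Galois points, with $|G_1|\ge d/2$. For $l\ne1$, a regular $T_1$-orbit meets a $G_l$-orbit in at most $60$ points. This is clear if $|G_l|\le60$. Otherwise it meets each $T_l$-orbit in at most one point if $T_1$ and $T_l$ have the same fixed points, and in at most $22$ points by Result \ref{torsion} if they do not. Since $|T_1|>240$, it follows from $(*)$ that the fiber corresponding to any line $Q_1Q_l$ consists of fixed points of $T_1$. There are only two of these. So, if there are four Galois points, then $Q_1$ is collinear with two others.

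Assume then that $x_1+x_2+x_3=0$. As just shown, $x_1$ has a pole of order $|T_1|>240$. Let $n$ be the largest order of a pole of $x_1$, $x_2$ or $x_3$. It is attained at a single point by two of these functions. After renumbering, $x_1$ and $x_2$ have a pole of order $n$ at $t=\infty$, where $t$ is a coordinate on $\cX$.

The stabilizers of $\infty$ in $G_1$ and $G_2$ are distinct cyclic groups of order $n$. Their second fixed points are therefore distinct, say $t=0$ and $t=1$. So $x_1$ is a rational function of $t^n$, and $x_2$ is a rational function of $(t-1)^n$. Up to constants, their polynomial parts are $at^n$ and $b(t-1)^n$ with $ab\ne0$. Hence $x_3$ has a pole of order $n'\in\{n-1,n\}$ at $\infty$. For the same reason its polynomial part is $e(t-t_0)^{n'}$ up to a constant, with $e\neq 0$. Differentiating the polynomial parts gives
$$n\bigl(at^{n-1}+b(t-1)^{n-1}\bigr)=-en'(t-t_0)^{n'-1}.$$
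The left side has no multiple root, while the right side has one. This contradiction proves the upper bound in Theorem \ref{th3}. It is attained by the curves in Subsection \ref{three}. \qed

\section{Examples}\label{examples}
\subsection{Fiber products}
Let $h_1,h_2$ be Galois rational functions with groups $H_1,H_2$ and disjoint branch loci. The curve $h_1(x)=h_2(y)$ is irreducible of genus $(|H_1|-1)(|H_2|-1)$. It has two Galois points, with groups $H_2$ and $H_1$. Taking $H_1=\mathbf A_5$ and $H_2$ cyclic of large order shows that in Theorem \ref{th2}(ii) both groups have to be large.

\subsection{Curves with three Galois points}\label{three}
The Fermat curve of degree $d$ has three outer Galois points. Three singular Galois points also occur. For $m\ge2$ consider
$$X^{2m}Y^m+Y^{2m}Z^m+Z^{2m}X^m=0.$$
This curve is irreducible, being the closure of the preimage of $u+v+1=0$ under an isogeny of two-dimensional tori. The coordinate vertices have multiplicity $m$. The projection from $(0:1:0)$ has degree $2m$ and is invariant under the dihedral group of order $2m$ generated by $y\mapsto\zeta y$, with $\zeta^m=1$, and $y\mapsto x/y$. So this vertex is a Galois point, and by symmetry so are the other two.

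\subsection{Infinite families}
Let $\cX$, $G$, $G_1$, $G_2$, $\bS$, $\alpha$, $\beta_1$, $\beta_2$ satisfy the conclusions of Proposition \ref{surface}, with no condition on the orders of the groups. Let $e$ be the degree of $(\beta_1,\beta_2)$. As $\bS$ is divisible, its origin can be chosen so that the translation parts of all elements of $G$ are killed by $|G|$. For $n\equiv1\pmod{e|G|}$, multiplication by $n$ then commutes with $G$.

Pull back $\alpha$ along this multiplication. Since $\alpha$ is surjective on $H_1$, we get an irreducible curve $\cX_n$, on which $\bS[n]\rtimes G$ acts. Let $B_i$ be the group of $n$-torsion points in the kernel of the linear part of $\beta_i$. On $\cX_n$, the function $\pi_i\circ\beta_i$ has degree $|B_i||G_i|$ and is invariant under $B_i\rtimes G_i$. The groups $B_1\rtimes G_1$ and $B_2\rtimes G_2$ meet trivially, because $n$ is prime to $e$. Thus they satisfy (I) and (II), and $\cX_n$ has a plane model with two Galois points.

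\subsection{Abelian surfaces occur}
Let $\bE_1$ and $\bE_2$ be the double coverings of $\bP^1$ branched at the vertices of a regular tetrahedron and of its dual. The rotation group $\mathbf A_4$ lifts to $\bE_i$ as $\bE_i[2]\rtimes C_3$. So $G=C_2\times C_2\times\mathbf A_4$ acts by affine maps on $\bE_1\times\bE_2$, preserving the fiber product $\cX=\bE_1\times_{\bP^1}\bE_2$. This is a non-singular ample curve of genus $5$, and its inclusion is surjective on $H_1$ by the Lefschetz theorem.

Take distinct subgroups $U_1,U_2$ of order $3$ in $\mathbf A_4$. Let $G_i$ be generated by $U_i$ and the covering involution of $\cX\to\bE_i$. Then $\cX/G_i=\bE_i/U_i$ is rational and $G_1\cap G_2$ is trivial. The previous construction gives curves with two Galois points whose automorphism groups contain $(\mathbb Z/n\mathbb Z)^4$ for arbitrarily large primes $n$. So the number of generators in Theorem \ref{th2}(i) cannot be lowered.

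\end{document}
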